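\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\II}{\mathbb I}
\newcommand{\DD}{\mathbb D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ol}{\overline}

\title[Positive cones and the three-functor formalism]{Positive cones and the
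three-functor formalism for commutative von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henriques and Wasserman showed that induction, restriction and Connes fusion
form a unitary three-functor formalism on commutative von Neumann algebras. We
give a short proof of this theorem, without separability assumptions. The
positive cone of the standard form propagates through the three functors. Base
change is obtained by sending a positive vector to its absolute value, and all
the coherence axioms follow from one uniqueness statement for cone-preserving
natural unitaries. We also recover Fell absorption for measure groupoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{three-functor formalism} on a category $\cC$ attaches a symmetric
monoidal category $(\cD_X,\otimes,\II)$ to each object $X$, and a pullback
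$f^\star$ and a pushforward $f_\star$ to each morphism $f$. These are related by
projection and base change isomorphisms, which must satisfy a long list of
coherence conditions. The purpose of this paper is to give a simple proof of the
following theorem, whose terms are recalled in Sections~\ref{sec:def}
and~\ref{sec:vn}.

\begin{theorem}[Henriques--Wasserman {\cite[\S4]{HW}}]\label{thm:main}
Let $\cC$ be the opposite of the category of commutative von Neumann algebras
and normal unital $*$-homomorphisms. Take every morphism to be exceptional, and
the fibre product squares to be distinguished. Then the categories of modules,
with fusion as tensor product, induction as pullback, restriction as pushforward
and complex conjugation as duality, form a unitary three-functor formalism
on~$\cC$.
\end{theorem}

\subsection{Earlier work}
Fusion is due to Connes and Sauvageot \cite{Con94,Sau83}, and the fibre product
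$A*_CB$ to Sauvageot \cite{Sau85}. The fibre product is not a pullback in $\cC$,
so the description of three-functor formalisms by correspondences \cite{Sch} is
unavailable \cite[Rem.~2.5]{HW}.

The only previous proof of Theorem~\ref{thm:main} that we know of is the
original one. It first identifies positive maps $L^2C\to L^2A$ with conditional
expectations. After a reduction to algebras admitting faithful states and
expectations, it constructs a unitary
\begin{equation}\label{eq:s}
\fs\colon L^2A\boxtimes_CL^2B\longrightarrow L^2(A*_CB)
\end{equation}
and shows that it is independent of choices. Three lemmas compare $\fs$ with
unitors and associators \cite[Lem.~3.9, 3.11, 3.12]{HW}. The ten axioms for
projection and base change are then verified in turn, using the coherence of the
bicategory of von Neumann algebras.

Our proof rests on the classical principle, due to Araki, Connes and Haagerup
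\cite{Ara,Con74,Haa}, that the positive cone of a standard form singles out one
unitary among those implementing a given isomorphism. The cone of positive maps
$L^2C\to L^2A$ appears in \cite[\S3.3]{HW}, where positivity is used to see that
$\fs$ is independent of choices. The reduction of the axioms to unit objects is
also taken from \cite{HW}; it is the easy part of Rieffel's Eilenberg--Watts
theorem \cite{Rie}, and we reprove it. What we add is to carry the cone through
all the functors. This gives a direct construction of $\fs$
(Proposition~\ref{prop:s}) and a uniqueness statement
(Proposition~\ref{prop:coh}) that replaces the three lemmas and all the diagram
checks, including those for duality. We use no conditional expectations, no
faithful states, and no coherence property of fusion.

\subsection{The argument for measure spaces}
The following picture is only meant as motivation. Each axiom compares two
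natural unitaries. When evaluated on trivial line bundles, both land in the space
$L^2W$ of half-densities on a measure space $W$, typically $W=X\times_ZY$. By
naturality, their ratio commutes with the functions on $X$ and on $Y$. It is
therefore multiplication by a function of modulus one on $W$. Both unitaries send
non-negative half-densities to non-negative half-densities, so that function
equals~$1$.

\subsection{Outline}
Section~\ref{sec:def} lists the axioms. In Section~\ref{sec:vn} we put cones on
fusions and construct \eqref{eq:s}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:fell} derives the application to Fell
absorption given in \cite{HW}.

\section{Three-functor formalisms}\label{sec:def}

We recall the definitions of \cite[\S2]{HW} in the case where every morphism is
exceptional, that is, has a pushforward.

\subsection{The axioms}
Let $\cC$ be a category with a class of \emph{distinguished} commutative squares
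\begin{equation}\label{eq:square}
\begin{tikzcd}
W\arrow[r,"f'"]\arrow[d,"g'"']&Y\arrow[d,"g"]\\
X\arrow[r,"f"']&Z.
\end{tikzcd}
\end{equation}
The class must contain the squares with $f=f'=\id$, and be closed under
transposition and under gluing along an edge.

\begin{definition}\label{def:3ff}
A \emph{three-functor formalism} on $\cC$ consists of a pseudofunctor
$X\mapsto(\cD_X,\otimes,\II)$, $f\mapsto f^\star$ from $\cC^\op$ to symmetric
monoidal categories, a pseudofunctor $X\mapsto\cD_X$, $f\mapsto f_\star$ from
$\cC$ to categories, and natural isomorphisms
\[
\sP\colon f_\star M\otimes N\to f_\star(M\otimes f^\star N),\qquad
\sB\colon f^\star g_\star M\to g'_\star f'^\star M
\]
for all morphisms $f$ and all distinguished squares, called \emph{projection}
and \emph{base change}. Write
$\sQ\colon N\otimes f_\star M\to f_\star(f^\star N\otimes M)$ for the map
obtained from $\sP$ using the symmetry. In each row of the following table, the
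two routes from source to target are required to agree.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l|l|l}
&\text{source}&\text{target}&\text{route 1}&\text{route 2}\\ \hline
1)&\id_\star M\otimes N&\id_\star(M\otimes N)&\sP&-\\
2)&f_\star g_\star M\otimes N&(fg)_\star(M\otimes(fg)^\star N)&\sP,\sP&\sP\\
3)&f_\star M\otimes\II&f_\star(M\otimes\II)&\sP&-\\
4)&f_\star M\otimes N\otimes N'&f_\star(M\otimes f^\star N\otimes f^\star N')
   &\sP,\sP&\sP\\
5)&f^\star\id_\star M&f^\star M&\sB&-\\
6)&\id^\star g_\star M&g_\star M&\sB&-\\
7)&f_2^\star f_1^\star g_\star M&g'_\star f'^\star M&\sB,\sB&\sB\\
8)&f^\star g_{1\star}g_{2\star}M&g'_\star f'^\star M&\sB,\sB&\sB\\
9)&f^\star(g_\star M\otimes N)&g'_\star(f'^\star M\otimes(gf')^\star N)
   &\sB,\sP&\sP,\sB\\
10)&f_\star M\otimes g_\star N&(fg')_\star(g'^\star M\otimes f'^\star N)
   &\sP,\sB,\sQ&\sQ,\sB,\sP
\end{array}
\]
In 7) and 8), the square \eqref{eq:square} is glued from two distinguished
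squares, with $f=f_1f_2$ and $g=g_1g_2$ respectively. Steps are listed in the
order in which they are applied. The constraint isomorphisms of the monoidal
categories, monoidal functors and pseudofunctors are left implicit.
\end{definition}

The diagrams are drawn in \cite[Def.~2.3]{HW}. All that will matter about them
is the shape of their targets, and the fact that no route uses $\sB^{-1}$.

\subsection{Bi-involutive and unitary formalisms}
Suppose that the $\cD_X$ are dagger categories, that $f^\star$, $f_\star$,
$\otimes$ are dagger functors, and that all the isomorphisms above are unitary.
Let $\DD\colon\cD_X\to\cD_X^\op$ be dagger functors. We encode them by the
covariant functors $\ol M:=\DD M$, $\ol h:=\DD(h^*)$, so that
$\ol u=\DD(u)^{-1}$ for a unitary $u$. In this notation,
\cite[Def.~2.6, 2.7]{HW} read as follows.

\begin{definition}\label{def:inv}
The formalism is \emph{bi-involutive} if it is equipped with natural unitaries
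\begin{gather*}
\varphi\colon M\to\ol{\ol M},\qquad r\colon\II\to\ol\II,\qquad
\nu\colon\ol M\otimes\ol N\to\ol{M\otimes N},\\
\xi\colon f_\star\ol M\to\ol{f_\star M},\qquad
\zeta\colon f^\star\ol N\to\ol{f^\star N}
\end{gather*}
such that:
\begin{itemize}
\item[11)] $(\nu,r)$ makes $M\mapsto\ol M$ a monoidal functor, $\varphi$ and
$\zeta$ are monoidal transformations, and $\varphi_{\ol M}=\ol{\varphi_M}$;
\item[12)] $\ol{\zeta_N}\circ\zeta_{\ol N}\circ f^\star\varphi_N
=\varphi_{f^\star N}$;
\item[13)] $\ol{\xi_M}\circ\xi_{\ol M}\circ f_\star\varphi_M=\varphi_{f_\star M}$;
\item[14)] the routes $\sP,\zeta,\nu,\xi$ and $\xi,\nu,\ol\sP$ from
$f_\star\ol M\otimes\ol N$ to $\ol{f_\star(M\otimes f^\star N)}$ agree;
\item[15)] the routes $\sB,\zeta,\xi$ and $\xi,\zeta,\ol\sB$ from
$f^\star g_\star\ol M$ to $\ol{g'_\star f'^\star M}$ agree.
\end{itemize}
\end{definition}

Two objects of a $\mathrm W^*$-category have an inner product
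$\langle M,N\rangle_{\mathrm{Hilb}}$, which is the Hilbert space
$p_NL^2(\End(M\oplus N))p_M$. Functors $F$ and $G$ are \emph{adjoint} in the
sense of \cite[Def.~4.14]{HNP} if there is a natural unitary
$\langle FM,N\rangle_{\mathrm{Hilb}}\cong\langle M,GN\rangle_{\mathrm{Hilb}}$. A
bi-involutive formalism is \emph{unitary} if it takes values in
$\mathrm W^*$-categories, and $(f^\star,f_\star)$ and
$(-\otimes M,-\otimes\ol M)$ are adjoint pairs in this sense.

\section{Modules over commutative von Neumann algebras}\label{sec:vn}

From now on, an \emph{algebra} is a commutative von Neumann algebra.
Homomorphisms are normal and unital, modules are Hilbert spaces with a normal
unital action, and module maps are bounded. Inner products are linear in the
second variable. A set of vectors is \emph{total} if its span is dense.

\subsection{Standard forms and fusion}
The material of this subsection is standard \cite{Haa,Sau83,Tak}. An algebra $A$
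is $L^\infty$ of a disjoint union of finite measure spaces. Its standard form
$L^2A$ is the corresponding $L^2$-space, with the cone $L^2_+A$ of non-negative
functions and with complex conjugation $J$. We use three properties.
\begin{itemize}
\item[(L1)] $A$ acts faithfully on $L^2A$, and $\End_A(L^2A)=A$.
\item[(L2)] Every normal positive functional on $A$ has the form
$a\mapsto\langle\omega,a\omega\rangle$ for a unique $\omega\in L^2_+A$.
\item[(L3)] If $\omega_1,\omega_2\in L^2_+A$, then
$\omega_1=a(\omega_1+\omega_2)$ for some $a\in A_+$.
\end{itemize}
In (L2), $\omega$ is the square root of the density. In (L3), $a$ is the quotient
of the two functions, with $0/0=0$.

For a vector $m$ in an $A$-module $M$, let $|m|\in L^2_+A$ be the vector with
\[
\langle|m|,a|m|\rangle=\langle m,am\rangle\qquad(a\in A).
\]
By uniqueness, $|am|=a|m|$ for $a\in A_+$. Put $M^\flat:=\Hom_A(L^2A,M)$.

\begin{lemma}[Polar decomposition]\label{lem:polar}
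For every $m\in M$ there is a $v\in M^\flat$ with $v|m|=m$ which maps $L^2_+A$
into the closure of $A_+m$.
\end{lemma}

\begin{proof}
Let $v$ be the isometry $a|m|\mapsto am$, extended by continuity to the closure
of $A|m|$ and by zero on its orthogonal complement. Given $\omega\in L^2_+A$, let
$a_k=\min(k,\omega/|m|)$ where $|m|>0$, and $a_k=0$ elsewhere. Then
$a_k|m|\to1_{\{|m|>0\}}\omega$ in $L^2A$, so $v\omega=\lim a_km$.
\end{proof}

For $x,x'\in M^\flat$ we have $x^*x'\in A$ by (L1). The \emph{fusion}
$M\boxtimes_AN$ is the Hilbert space obtained from
$M^\flat\otimes L^2A\otimes N^\flat$ and the semi-inner product
\[
\langle x\otimes\omega\otimes y,\,x'\otimes\omega'\otimes y'\rangle
=\langle\omega,(x^*x')(y^*y')\omega'\rangle.
\]
The right side equals both $\langle y\omega,(x^*x')y'\omega'\rangle$ and
$\langle x\omega,(y^*y')x'\omega'\rangle$. So the vector
$x\otimes\omega\otimes y$ is determined by either of the pairs $(x,y\omega)$ and
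$(x\omega,y)$, and we write
\begin{equation}\label{eq:slide}
x\otimes y\omega=x\otimes\omega\otimes y=x\omega\otimes y.
\end{equation}
By Lemma~\ref{lem:polar}, this defines $x\otimes n$ and $m\otimes y$ for all
$n\in N$ and $m\in M$. The maps $x\otimes-$ and $-\otimes y$ are linear and
bounded.

Fusion is a normal dagger functor in each variable, with
$(h\boxtimes k)(x\otimes\omega\otimes y)=hx\otimes\omega\otimes ky$. Thus an
algebra that acts $A$-linearly on $M$ or on $N$ also acts on $M\boxtimes_AN$. The
actions of $A$ on the three tensor factors coincide.

The conjugate Hilbert space $\ol M$ is a module by $a\ol m=\ol{a^*m}$, and a
module map $h$ has the conjugate $\ol h\colon\ol m\mapsto\ol{hm}$. We call the
following maps, and their inverses, \emph{elementary}:
\begin{align*}
L^2A\boxtimes_AN&\to N,& a\otimes n&\mapsto an,\\
M\boxtimes_AL^2A&\to M,& m\otimes a&\mapsto am,\\
M\boxtimes_AN&\to N\boxtimes_AM,&
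  x\otimes\omega\otimes y&\mapsto y\otimes\omega\otimes x,\\
(M\boxtimes_AN)\boxtimes_BK&\to M\boxtimes_A(N\boxtimes_BK),&
  (x\otimes n)\otimes z&\mapsto x\otimes(n\otimes z),\\
\varphi\colon M&\to\ol{\ol M},& m&\mapsto\ol{\ol m},\\
r\colon L^2A&\to\ol{L^2A},& \omega&\mapsto\ol{J\omega},\\
\nu\colon\ol M\boxtimes_A\ol N&\to\ol{M\boxtimes_AN},&
  \ol xr\otimes\ol n&\mapsto\ol{x\otimes n}.
\end{align*}
The first four are the unitors, the symmetry and the associator; in the
associator, $N$ carries commuting actions of $A$ and $B$. Each formula matches
two total families with the same inner products, and so defines a unitary. (For
the associator, both sides give $\langle n,(x^*x')(z^*z')n'\rangle$. For $\nu$,
use $(\ol xr)^*(\ol{x'}r)=(x^*x')^*$.) These unitaries are natural in the
modules, and hence respect any further algebra actions.

\subsection{Positive cones}

\begin{definition}
A \emph{cone} on an $A$-module $M$ is a closed convex cone $M_+\subset M$ which
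is total and stable under $A_+$. A bounded map between modules with cones is
\emph{positive} if it sends the first cone into the second.
\end{definition}

We always give $L^2A$ the cone $L^2_+A$, and write $M^\flat_+$ for the set of
positive elements of $M^\flat$. For example, $(L^2A)^\flat_+=A_+$.
Lemma~\ref{lem:polar} gives
\begin{equation}\label{eq:cone}
M_+=\{x\omega: x\in M^\flat_+,\ \omega\in L^2_+A\}.
\end{equation}

A cone remains a cone after restriction of scalars, and
$\{\ol m:m\in M_+\}$ is a cone on $\ol M$. If $M$ and $N$ have cones, a
\emph{positive tensor} is a vector $x\otimes\omega\otimes y$ with
$x\in M^\flat_+$, $\omega\in L^2_+A$ and $y\in N^\flat_+$. Let
$(M\boxtimes_AN)_+$ be the closed convex cone generated by the positive tensors.
By \eqref{eq:slide} and \eqref{eq:cone}, the set of positive tensors equals
\begin{equation}\label{eq:postens}
\{x\otimes n: x\in M^\flat_+,\ n\in N_+\}
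=\{m\otimes y: m\in M_+,\ y\in N^\flat_+\}.
\end{equation}

\begin{lemma}\label{lem:cones}
Let all modules be equipped with cones.
\begin{itemize}
\item[(a)] Fusions, restrictions and conjugates of positive module maps are
positive.
\item[(b)] $(M\boxtimes_AN)_+$ is a cone on $M\boxtimes_AN$. If an algebra $B$
acts $A$-linearly on $M$ or $N$ and $B_+$ preserves the cone of that module, then
$B_+$ preserves $(M\boxtimes_AN)_+$.
\item[(c)] All elementary maps are positive. For the associator, we assume that
$N_+$ is stable under both $A_+$ and $B_+$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $h$ and $k$ are positive, $h\boxtimes k$ sends positive tensors to
positive tensors. The other two cases are immediate.

(b) Stability under $A_+$ and $B_+$ follows from (a). Since $N_+$ is total, the
vectors $x\otimes n$ with $x\in M^\flat$ and $n\in N_+$ are total. By
\eqref{eq:slide} and \eqref{eq:cone}, each of them has the form $m\otimes y$ with
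$y\in N^\flat_+$. Since $M_+$ is total, such a vector lies in the closed span of
\eqref{eq:postens}.

(c) The maps $\varphi$ and $r$ are bijections between the cones. By
\eqref{eq:postens}, the unitors map the set of positive tensors onto the cone,
while the symmetry and $\nu$ match up the positive tensors on their two sides.
Finally, $-\otimes z$ is linear and continuous, so by \eqref{eq:postens} the cone
of $(M\boxtimes_AN)\boxtimes_BK$ is generated by the vectors
$(x\otimes n)\otimes z$ with $x,n,z$ positive. In the same way, the cone of
$M\boxtimes_A(N\boxtimes_BK)$ is generated by their images
$x\otimes(n\otimes z)$.
\end{proof}

\subsection{The fibre product and its standard form}
Given homomorphisms $A\leftarrow C\to B$, the \emph{fibre product} $A*_CB$ is the
von Neumann algebra on $L^2A\boxtimes_CL^2B$ generated by the actions of $A$ and
$B$. It is commutative.

\begin{proposition}\label{prop:s}
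Let $D=A*_CB$. There is a positive $D$-linear unitary
\[
\fs\colon L^2A\boxtimes_CL^2B\to L^2D
\]
which sends each positive tensor $\tau$ to its absolute value $|\tau|$, taken
with respect to $D$.
\end{proposition}

\begin{proof}
We first show that any two positive tensors
$\tau_i=x_i\otimes\omega_i\otimes y_i$ $(i=1,2)$ are $D_+$-multiples of a single
vector. Put
\[
x=x_1+x_2,\qquad\omega=\omega_1+\omega_2,\qquad y=y_1+y_2,\qquad
\tau=x\otimes\omega\otimes y.
\]
By (L3) there are $a_i\in A_+$, $b_i\in B_+$ and $c_i\in C_+$ with
$x_i\omega=a_ix\omega$, $y_i\omega=b_iy\omega$ and $\omega_i=c_i\omega$. Using
\eqref{eq:slide},
\[
\tau_i=c_i(x_i\omega\otimes y_i)=c_ia_i(x\omega\otimes y_i)
=c_ia_i(x\otimes y_i\omega)=c_ia_ib_i\,\tau.
\]
Thus $\tau_i=d_i\tau$ with $d_i\in D_+$, and so $|\tau_i|=d_i|\tau|$. For every
$d\in D$ we obtain
\[
\langle\tau_1,d\tau_2\rangle=\langle\tau,d_1dd_2\tau\rangle
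=\langle|\tau|,d_1dd_2|\tau|\rangle=\langle|\tau_1|,d|\tau_2|\rangle.
\]
The positive tensors are total, so taking their absolute values extends to a
$D$-linear isometry $\fs$. It is positive by construction. By (L1), the
projection $e$ onto its range lies in $D$. From $\fs(1-e)=(1-e)\fs=0$ we see that
$1-e$ vanishes on $L^2A\boxtimes_CL^2B$. As $D$ is by definition an algebra of
operators on this space, $e=1$.
\end{proof}

A commutative square of algebras, consisting of $A\leftarrow C\to B$ and
$A\to D\leftarrow B$, is a \emph{fibre product square} if there is an isomorphism
$D\cong A*_CB$ compatible with the maps from $A$ and $B$. This isomorphism is
unique, and we use it to regard $\fs$ as a map to $L^2D$.

\begin{corollary}\label{cor:glue}
The fibre product squares include those with two parallel identity arrows, and
are closed under transposition and gluing.
\end{corollary}

\begin{proof}
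By Proposition~\ref{prop:s} and the faithfulness of $L^2D$, a commutative square
is a fibre product square if and only if the images of $A$ and $B$ generate $D$
and there is an $A$- and $B$-linear unitary $L^2A\boxtimes_CL^2B\cong L^2D$. The
unitors and the symmetry now give the first two claims. For gluing, let
$A\to A'$ be a homomorphism, $D=A*_CB$ and $D'=A'*_AD$. Then $A'$ and $B$
generate $D'$, and we have $A'$- and $B$-linear unitaries
\[
L^2A'\boxtimes_CL^2B\cong L^2A'\boxtimes_A(L^2A\boxtimes_CL^2B)
\cong L^2A'\boxtimes_AL^2D\cong L^2D'.
\]
Gluing in the other direction follows by transposition.
\end{proof}

\section{Construction of the three-functor formalism}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We write down the structure maps, observe
that they are positive, and deduce the axioms from uniqueness.

\subsection{The category of spaces}
Let $\cC$ be as in the theorem. We use geometric notation throughout: an object
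$X$ of $\cC$ corresponds to an algebra $A_X$, and a morphism $f\colon X\to Y$ to a
homomorphism $A_Y\to A_X$. We abbreviate $L^2A_X$ to $L^2X$ and $\boxtimes_{A_X}$
to $\boxtimes_X$. By Corollary~\ref{cor:glue}, the fibre product squares qualify
as distinguished squares.

\subsection{The functors}
Let $\cD_X$ be the $\mathrm W^*$-category of $A_X$-modules, with
$\otimes=\boxtimes_X$, $\II=L^2X$, and the elementary associator, unitors and
symmetry. For $f\colon X\to Y$, let $f_\star$ be restriction of scalars, and put
$f^\star N=L^2X\boxtimes_YN$. These are normal dagger functors, and
$f\mapsto f_\star$ is strictly functorial.

For $M\in\cD_X$ and $N\in\cD_Y$, a unitor and an associator give a natural
$A_X$-linear unitary
\[
\kappa\colon M\boxtimes_YN\cong(M\boxtimes_XL^2X)\boxtimes_YN
\cong M\boxtimes_Xf^\star N.
\]
The constraints $\id^\star N\cong N$ and $f^\star\II\cong\II$ of the pullback are
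unitors. For $X\xrightarrow{f}Y\xrightarrow{g}Z$, the other two constraints are
\begin{gather*}
(gf)^\star K=L^2X\boxtimes_ZK\xrightarrow{\ \kappa\ }
L^2X\boxtimes_Yg^\star K=f^\star g^\star K,\\
f^\star(N\otimes N')\cong(L^2X\boxtimes_YN)\boxtimes_YN'
\xrightarrow{\ \kappa\ }f^\star N\otimes f^\star N'.
\end{gather*}

\subsection{The projection and base change maps}
The projection $\sP$ is $\kappa$, viewed as a map of $A_Y$-modules. For a
distinguished square \eqref{eq:square} and $M\in\cD_Y$, base change is the
natural $A_X$-linear unitary
\[
\sB\colon L^2X\boxtimes_ZM\cong(L^2X\boxtimes_ZL^2Y)\boxtimes_YM
\xrightarrow{\ \fs\boxtimes\id\ }L^2W\boxtimes_YM,
\]
whose first step again consists of a unitor and an associator.

\subsection{Coherence}
A \emph{word} is an expression built from variables $M_j\in\cD_{X_j}$
$(1\le j\le n$, with $n\ge0)$ and unit objects by pullback, pushforward, tensor
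product and conjugation, in which each variable occurs exactly once. A word
defines a functor
\[
F\colon\cD_{X_1}\times\dots\times\cD_{X_n}\to\cD_{X_0}.
\]
By Lemma~\ref{lem:cones}, cones on the $M_j$ induce a cone on
$F(M_1,\dots,M_n)$. In particular, $F(\II):=F(\II,\dots,\II)$ has a cone. A
natural unitary $u$ between words is \emph{positive} if its component $u_\II$ at
$(\II,\dots,\II)$ is positive.

The maps $\sP$, $\sQ$, $\sB$, the constraints and the inverses of the constraints
are all assembled from elementary maps and $\fs$. By Lemma~\ref{lem:cones} and
Proposition~\ref{prop:s}, they are positive for arbitrary cones on their
arguments. They therefore remain positive when words are substituted for those
arguments. By Lemma~\ref{lem:cones}(a), they also remain positive when applied
inside a larger word. Hence \emph{every composite of such maps is a positive
natural unitary}.

\begin{definition}
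Consider a word $G=(p_0)_\star G'$, where $p_0\colon W\to X_0$ is a morphism,
possibly an identity, and $G'$ contains no pushforward. For $1\le j\le n$, let
$p_j\colon W\to X_j$ be the composite of the morphisms along which $M_j$ is
pulled back in $G'$. We call $G$ \emph{reduced} if the images of
$A_{X_0},\dots,A_{X_n}$ under $p_0,\dots,p_n$ generate the von Neumann algebra
$A_W$.
\end{definition}

\begin{proposition}\label{prop:coh}
Let $F$ and $G$ be words in the same variables, with $G$ reduced. Then there is
at most one positive natural unitary $F\Rightarrow G$.
\end{proposition}

\begin{proof}
Repeated use of the elementary maps $f^\star\II\to\II$, $\II\otimes\II\to\II$ and
$\ol\II\to\II$ identifies $G'(\II)$ with the $A_W$-module $L^2W$, compatibly with
the cones. If $a$ is an endomorphism of $\II$, these maps turn $f^\star(a)$ into
the image of $a$ under the homomorphism corresponding to $f$, they turn
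$a\otimes\id$ and $\id\otimes a$ into $a$, and they turn $\ol a$ into $a^*$.
Hence, for $a\in A_{X_j}$, the operator $G(\id,\dots,a,\dots,\id)$ becomes
multiplication by the image of $a$ or of $a^*$ in $A_W$, according to the parity
of the number of conjugations applied to $M_j$.

Let $u,u'\colon F\Rightarrow G$ be positive natural unitaries. The unitary
$t=u'_\II u_\II^{-1}$ on $L^2W$ commutes with $A_{X_0}$ because it is a module
map, and with $A_{X_1},\dots,A_{X_n}$ by naturality. As $G$ is reduced, $t$
commutes with $A_W$. So for $\tau\in F(\II)_+$, the vectors $u_\II\tau$ and
$u'_\II\tau=tu_\II\tau$ define the same functional on $A_W$. Both lie in
$L^2_+W$, so they are equal by (L2). Since $F(\II)_+$ is total, $u_\II=u'_\II$.

For general $M_1,\dots,M_n$, naturality now shows that $u$ and $u'$ agree on the
images of the maps
\[
F(x_1,\dots,x_n)\colon F(\II)\to F(M_1,\dots,M_n),\qquad x_j\in M_j^\flat.
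\]
It remains to see that the union of these images is total, which we do by
induction on $F$. For a variable this is Lemma~\ref{lem:polar}, and for $\II$ it
is trivial. Pushforward and conjugation do not affect totality. If the images of
some maps $h_\alpha$ are jointly total, so are those of the maps
$h_\alpha\boxtimes\id$, because
$(h_\alpha\boxtimes\id)(m\otimes y)=h_\alpha m\otimes y$ and $-\otimes y$ is
bounded. The same holds in the second factor. This settles pullbacks. It also
settles tensor products, one factor at a time, since the two factors have no
variable in common.
\end{proof}

To prove an axiom it is thus enough to check that its target is reduced. There
are three cases.
\begin{itemize}
\item[(i)] \emph{The target contains no pushforward.} Then $p_0=\id$. This covers
5). It also covers all the axioms which say that the $\cD_X$ are symmetric
monoidal categories, that the $f^\star$ are symmetric monoidal functors, and that
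$f\mapsto f^\star$ is a pseudofunctor with monoidal constraints.
\item[(ii)] \emph{The variable $M$ is not pulled back in the target.} Then
$p_1=\id$. This covers 1)--4) and 6).
\item[(iii)] \emph{The sides $f'$ and $g'$ of a distinguished square
\eqref{eq:square} both occur among the $p_j$.} Then the target is reduced
because $A_X$ and $A_Y$ generate $A_W$. This covers 7)--9), where
$(p_0,p_1)=(g',f')$, and 10), where $(p_1,p_2)=(g',f')$.
\end{itemize}
We have therefore constructed a three-functor formalism.

\begin{remark}
Some hypothesis on $G$ is needed. If $p$ is the map from two points to one point,
the flip of $p_\star\II=\mathbb C^2$ is a positive unitary.
\end{remark}

\begin{remark}
Our structure maps coincide with those of \cite{HW}. The map $\fs$ of
\cite[Prop.~3.7]{HW} is an $(A*_CB)$-linear unitary which sends a total set of
positive tensors into the positive cone, so it equals ours by (L2). The other
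structure maps there are given on unit objects by unitors, associators and $\fs$,
and Proposition~\ref{prop:coh} applies.
\end{remark}

\subsection{Duality and adjoints}
Put $\DD M=\ol M$ and $\DD h=\ol{h^*}$, and let $\varphi$, $r$, $\nu$ be the
elementary maps. Conjugation commutes strictly with restriction, so we take
$\xi=\id$. Let
\[
\zeta\colon L^2X\boxtimes_Y\ol N\xrightarrow{\ r\boxtimes\id\ }
\ol{L^2X}\boxtimes_Y\ol N\xrightarrow{\ \nu\ }\ol{L^2X\boxtimes_YN}.
\]
These maps are again assembled from elementary ones, so all the routes in
Definition~\ref{def:inv} are positive. Axioms 11) and 12) fall under case (i).
Once the conjugations in the target are moved inside the pushforward, 13) and 14)
fall under (ii), and 15) under (iii). All our functors are dagger functors and
all our structure maps are unitary, so the formalism is bi-involutive.

For the adjunctions, recall the canonical identification of $K\boxtimes_A\ol K$
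with the standard form of $\End_A(K)$, for an $A$-module $K$ \cite[\S3]{Sau83}.
On corners, it identifies $\langle M,N\rangle_{\mathrm{Hilb}}$ naturally with the
Hilbert space underlying $N\otimes\ol M$. Using $\zeta$ and $\sP$ in the first
line, and elementary maps in the second, we get natural unitaries of Hilbert
spaces
\begin{gather*}
\langle f^\star N,M\rangle_{\mathrm{Hilb}}\cong M\otimes f^\star\ol N
\cong f_\star M\otimes\ol N\cong\langle N,f_\star M\rangle_{\mathrm{Hilb}},\\
\langle N\otimes M,N'\rangle_{\mathrm{Hilb}}\cong(N'\otimes\ol M)\otimes\ol N
\cong\langle N,N'\otimes\ol M\rangle_{\mathrm{Hilb}}.
\end{gather*}
The formalism is therefore unitary, and Theorem~\ref{thm:main} is proved.\qed

\section{An application: Fell absorption}\label{sec:fell}

We finish by recovering \cite[Thm.~5.3, Cor.~5.4]{HW}. The ingredients are those
of the proof given there, namely axiom 9) and naturality. Grouping them
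differently removes the need for a large diagram.

Let $G$ be a measure groupoid as in \cite[\S5]{HW}, with spaces $G_0$, $G_1$,
$G_2$ of objects, arrows and composable pairs. It has source and target maps
$s,t\colon G_1\to G_0$, projections $p,q\colon G_2\to G_1$ and a composition map
$m\colon G_2\to G_1$. As in \cite{HW}, all we need is that
\[
sq=tp,\qquad tq=tm,\qquad sp=sm,
\]
and that the squares expressing the first two identities are distinguished. Their
base change maps are
\[
\sB_1\colon s^\star t_\star\to q_\star p^\star,\qquad
\sB_2\colon t^\star t_\star\to q_\star m^\star.
\]
We suppress the constraints from the notation.

An \emph{action} on $H\in\cD_{G_0}$ is a unitary
$\alpha\colon s^\star H\to t^\star H$ with
$m^\star\alpha=q^\star\alpha\circ p^\star\alpha$, and the pair $(H,\alpha)$ is a
\emph{representation}. A map $h$ \emph{intertwines} $\alpha$ with $\alpha'$ if
$t^\star h\circ\alpha=\alpha'\circ s^\star h$. For $E\in\cD_{G_1}$ and a unitary
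$\theta\colon p^\star E\to m^\star E$, put
\[
\theta^\sharp=\sB_2^{-1}\circ q_\star\theta\circ\sB_1\colon\
s^\star t_\star E\to t^\star t_\star E.
\]
The \emph{regular representation} is $t_\star\II$, with the action
$\lambda=\id^\sharp$.

\begin{theorem}\label{thm:fell}
Let $\alpha$ and $\alpha'$ be actions on the same module $H$. Then the unitary
$\sQ^{-1}\circ t_\star(\alpha\alpha'^{-1})\circ\sQ$ on $H\otimes t_\star\II$
intertwines $\alpha'\otimes\lambda$ with $\alpha\otimes\lambda$.
\end{theorem}

When $H$ is a constant bundle and $\alpha'$ is the trivial action, this is
\cite[Thm.~5.3]{HW}.

\begin{proof}
Axiom 9) also holds with $\sQ$ in place of $\sP$, by
Proposition~\ref{prop:coh}. For $M=\II$ and our two squares, it reads
$\sB_1\circ s^\star\sQ=\sQ\circ(\id\otimes\sB_1)$ and
$\sB_2\circ t^\star\sQ=\sQ\circ(\id\otimes\sB_2)$. Together with the naturality
of $\sQ$, this gives
\begin{align*}
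t^\star\sQ\circ(\alpha\otimes\lambda)
&=\sB_2^{-1}\circ\sQ\circ(\alpha\otimes\sB_1)\\
&=\sB_2^{-1}\circ q_\star q^\star\alpha\circ\sQ\circ(\id\otimes\sB_1)
=(q^\star\alpha)^\sharp\circ s^\star\sQ.
\end{align*}
So $\sQ\colon H\otimes t_\star\II\to t_\star t^\star H$ intertwines
$\alpha\otimes\lambda$ with $(q^\star\alpha)^\sharp$. Next,
$p^\star s^\star H=m^\star s^\star H$, so $\id^\sharp$ is defined for
$E=s^\star H$. By the naturality of $\sB_1$ and $\sB_2$, the identity
$m^\star\alpha\circ\id=q^\star\alpha\circ p^\star\alpha$ shows that
$t_\star\alpha$ intertwines $\id^\sharp$ with $(q^\star\alpha)^\sharp$. Thus
\[
t_\star\alpha^{-1}\circ\sQ\colon
(H\otimes t_\star\II,\ \alpha\otimes\lambda)\longrightarrow
(t_\star s^\star H,\ \id^\sharp)
\]
is a unitary intertwiner whose target does not depend on $\alpha$. Compose the
one for $\alpha'$ with the inverse of the one for $\alpha$.
\end{proof}

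\begin{corollary}
Let $H$ be a separable representation on which $L^\infty(G_0)$ acts faithfully,
and let $\Omega=(t_\star\II)^{\oplus\infty}$. Then $H\otimes\Omega\cong\Omega$ as
representations.
\end{corollary}

\begin{proof}
Almost every fibre of $H^{\oplus\infty}$ has countably infinite dimension. So
$H^{\oplus\infty}$ is isomorphic, as a module, to the trivial representation
$\II^{\oplus\infty}$. By Theorem~\ref{thm:fell},
\[
H\otimes\Omega\cong H^{\oplus\infty}\otimes t_\star\II
\cong\II^{\oplus\infty}\otimes t_\star\II\cong\Omega.\qedhere
\]
\end{proof}

\begin{thebibliography}{HNP24}

\bibitem[Ara74]{Ara} H.~Araki, \emph{Some properties of modular conjugation
operator of von Neumann algebras and a non-commutative Radon--Nikodym theorem
with a chain rule}, Pacific J. Math. \textbf{50} (1974), 309--354.

\bibitem[Con74]{Con74} A.~Connes, \emph{Caract\'erisation des espaces vectoriels
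ordonn\'es sous-jacents aux alg\`ebres de von Neumann}, Ann. Inst. Fourier
\textbf{24} (1974), no.~4, 121--155.

\bibitem[Con94]{Con94} A.~Connes, \emph{Noncommutative geometry}, Academic Press,
1994.

\bibitem[Haa75]{Haa} U.~Haagerup, \emph{The standard form of von Neumann
algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[HNP24]{HNP} A.~Henriques, Nivedita and D.~Penneys, \emph{Complete
$\mathrm W^*$-categories}, arXiv:2411.01678.

\bibitem[HW25]{HW} A.~G.~Henriques and T.~A.~Wasserman, \emph{A three-functor
formalism for commutative von Neumann algebras}, arXiv:2504.10131.

\bibitem[Rie74]{Rie} M.~A.~Rieffel, \emph{Morita equivalence for $C^*$-algebras
and $W^*$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem[Sau83]{Sau83} J.-L.~Sauvageot, \emph{Sur le produit tensoriel relatif
d'espaces de Hilbert}, J. Operator Theory \textbf{9} (1983), 237--252.

\bibitem[Sau85]{Sau85} J.-L.~Sauvageot, \emph{Produits tensoriels de $Z$-modules
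et applications}, in: Operator algebras and their connections with topology and
ergodic theory, Lecture Notes in Math. 1132, Springer, 1985, 468--485.

\bibitem[Sch22]{Sch} P.~Scholze, \emph{Six-functor formalisms}, lecture notes,
Bonn, 2022.

\bibitem[Tak]{Tak} M.~Takesaki, \emph{Theory of operator algebras}, vol.~I
(\S III.1) and vol.~II (\S\S IX.1, IX.3), Springer, 1979 and 2003.

\end{thebibliography}

\end{document}
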